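# Isomorphisms of Chevalley groups over arbitrary commutative rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe all isomorphisms between adjoint Chevalley groups of rank at least 2, and between their elementary subgroups, over arbitrary commutative rings. Outside the types $A_2,A_3,B_2,B_3,D_4,G_2$ they are all standard, provided special isogenies are counted as standard. Each of these six types has exactly one further family of isomorphisms, which comes from changing the addition in the ring.

## 0. Introduction

Let $\Phi$ be a reduced irreducible root system of rank at least 2, and let $R$ be a commutative ring with unity. We write $G(\Phi,R)$ for the adjoint Chevalley group and $E(\Phi,R)$ for its elementary subgroup. A group $H$ with $E(\Phi,R)\subseteq H\subseteq G(\Phi,R)$ is called *large*.

Klyachko [Kly10] described the isomorphisms of these groups over rings that have no additive torsion and contain $1/m$, for a certain $m=m(\Phi)$. Bunina's theorem on automorphisms [Bun12] allows torsion, but requires $1/2$ for $A_2,B_n,C_n,F_4$ and $1/6$ for $G_2$. Isotropic groups [Gvo25] and twisted groups [BMa26] have been treated over rings with $1/2$ (or $1/6$). Without $1/2$ there are results on linear and symplectic groups (see [Pet82b] and the survey in [Gvo25]), and $SL_3$ is known to have nonstandard automorphisms [Pet82a], [LLi89]. Here we remove all conditions on the ring.

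Three kinds of isomorphisms are familiar.

- A ring isomorphism $f$ induces a group isomorphism $f_*$.
- The group $\mathrm{Aut}_\Phi(R)$ of automorphisms of the group scheme acts on $G(\Phi,R)$. It is generated by inner and diagram automorphisms.
- Suppose that $\Phi$ has two root lengths. Put $p=3$ for $G_2$ and $p=2$ otherwise. In characteristic $p$ there is the *special isogeny* $\sigma\colon G(\Phi,\cdot)\to G(\Phi^\vee,\cdot)$. It sends $x_\alpha(t)$ to $x_{\alpha^\vee}(\pm t)$ for long $\alpha$ and to $x_{\alpha^\vee}(\pm t^p)$ for short $\alpha$. Its composition with the special isogeny $\sigma^\vee$ of $\Phi^\vee$ is the Frobenius map. So $\sigma$ is injective over reduced rings and bijective over perfect rings.

The fourth kind exists for the root systems
$$A_2,\quad A_3,\quad B_2,\quad B_3,\quad D_4,\quad G_2,$$
which we call *exceptional*. Let $I(R)$ be the ideal generated by all $r^2-r$, and put
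$$D(R)=I(R)\cap\operatorname{Ann}I(R).$$
For $\delta\in D(R)$, let $R_\delta$ be the set $R$ with the old multiplication and the new addition
$$r+_\delta s=r+s+\delta rs .$$
This is a ring. For exceptional $\Phi$ we construct in Section 7 an isomorphism $\tau_\delta\colon G(\Phi,R_\delta)\to G(\Phi,R)$, the *twist*. For every $\Phi$ we put $\tau_0=\mathrm{id}$.

**Isomorphism theorem.** *Let $\Phi,\Phi'$ be reduced irreducible root systems of rank at least 2, and let $R,R'$ be any nonzero commutative rings with unity. Every isomorphism $\varphi\colon H\to H'$ between large subgroups of $G(\Phi,R)$ and $G(\Phi',R')$ is the restriction of a map*
$$a\circ(\tau_\delta\times\sigma)\circ f_* ,$$
*where*

- *$R'=R_1\times R_2$, and $R_1=0$ unless $\Phi'=\Phi$;*
- *$R_2$ is a perfect ring of characteristic $p$, and $R_2=0$ unless $\Phi$ has two root lengths and $\Phi'=\Phi^\vee$;*
- *$\delta\in D(R_1)$, and $\delta=0$ unless $\Phi$ is exceptional;*
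- *$f\colon R\to(R_1)_\delta\times R_2$ is a ring isomorphism, and $a\in\mathrm{Aut}_{\Phi'}(R')$.*

*These data are determined by $\varphi$. Conversely, every such map is an isomorphism $G(\Phi,R)\to G(\Phi',R')$. If $\Phi\ne B_2$ or $\delta=0$, it maps $E(\Phi,R)$ onto $E(\Phi',R')$.*

We call $\varphi$ *standard* if $\delta=0$. Note that $D(R)=0$ if $R$ is reduced, or has no 2-torsion, or has no residue field $\mathbb F_2$.

**Automorphism theorem.** *If $\Phi$ is not exceptional or $D(R)=0$, then all automorphisms of $G(\Phi,R)$ and $E(\Phi,R)$ are standard, and these two groups have the same automorphism group. For each exceptional $\Phi$, the group $G(\Phi,R)$ over $R=\mathbb Z[\varepsilon]/(4,2\varepsilon,\varepsilon^2)$ has a nonstandard automorphism; so does $E(\Phi,R)$ if $\Phi\neq B_2$.*

In particular, both main theorems of [Kly10] hold with $m=1$ (see Section 8). The example shows that the theorem of [Bun12] needs an additional hypothesis for $A_3$ and $D_4$, and that the same is true of the theorems on $G_2$ in [BVe14] and [BVl24]. For $B_2$ we do not decide which twists preserve the elementary subgroup.

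The general plan goes back to Petechuk and Bunina: reduce modulo maximal ideals, normalise the elements $x_\alpha(1)$, and recover the ring. Gluing by a scheme with at most one point is used in [Gvo25] and [BMa26]; the latter paper also finds a nilpotent family of exceptional automorphisms of unitary groups, at the residue field $\mathbb F_3$. Our local step is a deformation argument, as in [Dor16] and [EMa16] for $SL_n$. Lemmas 1 and 2 are variants of the double centraliser theorem of [STe23], and Proposition 1 is related to [Völ89]. The twists use splittings of $G(\Phi,\mathbb Z/4)\to G(\Phi,\mathbb F_2)$; compare [Sah74], [Vas03], [Gro96].

## 1. Notation and known facts

When $\Phi$ is fixed, we omit it. Let $Q$ and $P$ be the root and weight lattices, and let $X_\alpha$ be the root subgroups. In a simply laced system all roots count as long. Put
$$\Gamma=E(\mathbb Z),\qquad x_\alpha=x_\alpha(1).$$
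Elements of $\Gamma$ and their images in any $G(S)$ are denoted by the same letters.

For a field $k$, let $M=M_k=M_0\oplus\bigoplus M_\alpha$ be the Lie algebra of $G$ over $k$. Here $M_0=\mathrm{Hom}(Q,k)$ and $M_\alpha=ke_\alpha$. For $v\in M$, let $v^0$ be its component in $M_0$ and $v^\mu$ its coefficient at $e_\mu$. The operators $y_\alpha=x_\alpha-1$ act by
$$y_\alpha h=-\alpha(h)e_\alpha,\qquad y_\alpha e_{-\alpha}=h_\alpha-e_\alpha,\qquad y_\alpha e_\mu=\sum_{i\ge1}\pm\binom{j+i}{i}e_{\mu+i\alpha}.$$
Here $h\in M_0$, $\mu\ne\pm\alpha$, and $j$ is the largest integer such that $\mu-j\alpha$ is a root. Also $y_\alpha e_\alpha=0$.

For an ideal $\mathfrak a$, let $G(R,\mathfrak a)$ be the kernel of $G(R)\to G(R/\mathfrak a)$, and let $E(R,\mathfrak a)$ be the normal closure in $E(R)$ of all $x_\alpha(\mathfrak a)$. If $\mathfrak{ab}=0$, then $G(R,\mathfrak a)$ and $G(R,\mathfrak b)$ commute.

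The *level* of $g\in G(R)$ is the least ideal $\mathfrak b$ with $g\in G(R,\mathfrak b)$. It is finitely generated. If $\mathfrak b$ lies in a maximal ideal $\mathfrak m$, there is a natural equivariant homomorphism
$$G(R,\mathfrak b)\to M_{R/\mathfrak m}\otimes\mathfrak b/\mathfrak{mb}.$$
By Nakayama's lemma, the image of $g$ is nonzero unless $\mathfrak b_{\mathfrak m}=0$.

We use the following known results.

**(K1)** The group $E(R,\mathfrak a)$ is normal in $G(R)$ and contains $[E(R),G(R,\mathfrak a)]$ ([Tad86], [Vas86]). The group $G(R)/E(R)$ is locally solvable; this follows from the nilpotence of $K_1$ over finitely generated rings [HaV03].

**(K2)** Let $R$ be a domain with fraction field $K$, let $u\in E(K)$, and let $0\ne s\in R$. Then $u\langle x_\alpha(sR):\alpha\in\Phi\rangle u^{-1}$ contains $E(R,tR)$ for some $t\ne0$ (the conjugation calculus of the same papers).

**(K3)** If $R$ is finitely generated, then so is $E(R)$ [EJK17].

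**(K4)** Over fields, an isomorphism between large groups has the form $a\circ f_*$ or $a\circ\sigma\circ f_*$. Here $a$ is an automorphism of the group scheme and $f$ is a field embedding, bijective for finite fields. See [BTi73, 8.1] for infinite fields. For finite fields use [Ste60] and the list of coincidences among finite simple groups.

**(K5)** A representation of the simply connected group $G_{sc}(\mathbb Z)$ in characteristic zero agrees with a rational representation on a subgroup of finite index ([BMS67], [Mar91, Ch. VIII]).

**(K6)** The additivity and commutator relations define $G_{sc}(\mathbb F_p)$. Over a field, nontrivial root elements of different lengths are not conjugate (by the Bruhat decomposition). See [Ste67].

**(K7)** The scheme $\mathrm{Aut}_\Phi$ is the semidirect product of $G$ and the constant group of diagram symmetries [SGA3, XXIV]. Its points lift modulo nilpotent ideals, and from the residue field to a local ring.

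## 2. Centralisers

Put $\Sigma_\alpha=\{\beta\in\Phi:\beta\ne-\alpha,\ \alpha+\beta\notin\Phi\}$. For long $\alpha$, this is the set of roots $\beta$ with $(\alpha,\beta)\ge0$. Also, $h_\alpha\ne0$ in $M$ for long $\alpha$, so the formulae of Section 1 give:

$(*)$ *if $\alpha$ is long and $y_\alpha v=0$, then $\alpha(v^0)=0$, and $v^\mu=0$ whenever $(\mu,\alpha)<0$.*

**Lemma 1.** *Suppose that $\alpha$ is long or $\Phi=G_2$. If $v\in M$ is fixed by all $x_\beta$ with $\beta\in\Sigma_\alpha$, then $v\in M_\alpha$. In particular, $M^\Gamma=0$.*

**Proof.** Let $\alpha$ be long, and call $\langle\mu,\alpha^\vee\rangle$ the *degree* of $\mu$. By $(*)$, $v$ has no components of negative degree.

The roots of degree 1 span $Q\otimes\mathbb R$. So for each root $\mu$ of degree 0 there is a root $\beta$ of degree 1 with $(\beta,\mu)<0$; in $G_2$ we choose it long. Then $\beta-\mu$ is not a root, and the coefficient of $y_\beta v$ at $\beta+\mu$ is $\pm v^\mu$. Hence $v^\mu=0$. It also follows that the roots $\beta$ of degree 1 generate $Q$. The coefficient of $y_\beta v$ at $\beta$ is $-\beta(v^0)$, so $v^0=0$.

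Let $\gamma$ have degree 1. The coefficient of $y_{\alpha-\gamma}v$ at $\alpha$ is $\pm v^\gamma$ for long $\gamma$ and $\pm pv^\gamma$ for short $\gamma$. If $\gamma$ is short, then $\alpha-2\gamma$ is a root of degree 0. The coefficient of $y_{\alpha-2\gamma}v$ at $\alpha-\gamma$ is $\pm v^\gamma$, or $\pm2v^\gamma$ in $G_2$. Thus $v^\gamma=0$ in every characteristic.

Finally, let $\alpha$ be short in $G_2$. Apply $(*)$ to the four long roots of $\Sigma_\alpha$. We get $v\in M_0+M_\alpha$. All roots of $\Sigma_\alpha$ vanish on $v^0$, and they generate $Q$. ∎

**Lemma 2.** *Let $S$ be a local ring with maximal ideal $\mathfrak m$ and residue field $k$.*

(a) *Let $\alpha$ be as in Lemma 1. If $g\in G(S)$ commutes with all $x_\beta$, $\beta\in\Sigma_\alpha$, and lies in $X_\alpha$ modulo $\mathfrak m$, then $g\in X_\alpha(S)$.*

(b) *If $g\in G(S,\mathfrak m)$ commutes with a subgroup that has no nonzero fixed vectors in $M_k$, then $g=1$.*

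(c) *Over any ring, an element of $\mathrm{Aut}_\Phi$ that fixes $\Gamma$ pointwise is trivial.*

**Proof.** (a) Multiplying by an element of $X_\alpha(S)$, we may assume that $g\in G(S,\mathfrak m)$ and that its $\alpha$-coordinate in the big cell is zero. Let $\mathfrak b$ be its level. By Lemma 1, the image of $g$ in $M\otimes\mathfrak b/\mathfrak{mb}$ is zero. So $\mathfrak b=0$. The same argument proves (b).

(c) Over a field, such an automorphism fixes the regular unipotent elements $\prod x_\alpha$ and $\prod x_{-\alpha}$, where $\alpha$ runs over the simple roots. So it preserves the two standard Borel subgroups. It then preserves the pinning, and is trivial. For a general ring, localise and apply (b). ∎

**Lemma 3.** *Let $\rho\colon E(R,\mathfrak a)\to G(S)$ be a homomorphism that commutes with conjugation by $\Gamma$. Suppose that each $\rho(x_\alpha(r))$, $r\in\mathfrak a$, lies in $X_\alpha$ modulo every maximal ideal of $S$. Then $\rho(x_\alpha(r))=x_\alpha(F(r))$ for an additive map $F$ independent of $\alpha$. If $\mathfrak a=R$, then $F$ is multiplicative.*

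**Proof.** Lemma 2(a) gives $\rho(x_\alpha(r))=x_\alpha(F_\alpha(r))$ for long $\alpha$, and for all $\alpha$ in $G_2$. Conjugation by Weyl elements shows that $F_\alpha$ depends only on the length of $\alpha$.

Take adjacent simple roots, $\alpha$ short and $\beta$ long. Outside $G_2$,
$$[x_\alpha,x_\beta(r)]=x_{\alpha+\beta}(\pm r)\,x_{2\alpha+\beta}(\pm r),$$
and applying $\rho$ gives the claim for short roots. In $G_2$, compare the coordinates at $\alpha+\beta$ in the corresponding formula. Multiplicativity follows by comparing the coordinates at $\alpha+\beta$ in $[x_\alpha(r),x_\beta(s)]$, for any adjacent simple roots. ∎

## 3. Cocycles

Let $c\colon\Gamma\to M_k$ be a cocycle, that is, $c(gg')=c(g)+gc(g')$. Put $c_\alpha=c(x_\alpha)$. If $x_\alpha$ and $x_\beta$ commute, then
$$y_\beta c_\alpha=y_\alpha c_\beta. \tag{1}$$
In characteristic 2, apply Lemma 3 to $c\colon E(\mathbb Z,2\mathbb Z)\to M=G(k[\varepsilon],k\varepsilon)$, where $\varepsilon^2=0$. We obtain a scalar $\delta=\delta(c)$ such that
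$$c(x_\alpha^2)=y_\alpha c_\alpha=\delta e_\alpha\quad\text{for all }\alpha. \tag{2}$$

**Proposition 1.**

(a) *If $\operatorname{char}k\ne2$, then $c$ is a coboundary.*

(b) *If $\operatorname{char}k=2$ and $\delta(c)=0$, then $c$ is a coboundary.*

(c) *If $\operatorname{char}k=2$ and $\Phi$ is not exceptional, then $\delta(c)=0$.*

**Proof.** For (a) and (b) it suffices to achieve $c_\alpha\in M_\alpha$ for all $\alpha$. Indeed, $c$ then defines a homomorphism $\Gamma\to G(k[\varepsilon])$ with $x_\alpha\mapsto x_\alpha(t_\alpha)$. Subtracting the coboundary of a vector of $M_0$, we get $t_\alpha=1$ for simple $\alpha$. Let $\alpha,\beta$ be adjacent simple roots, and let $\beta,\dots,\beta+n\alpha$ be the $\alpha$-string. The formula for $[x_\alpha,x_\beta]$ gives $t_{\beta+i\alpha}=1$. The formula for $[x_{-\alpha},x_{\beta+n\alpha}]$ then gives $t_{-\alpha}=1$. All coefficients involved are $\pm1$. The elements $x_{\pm\alpha}$ with simple $\alpha$ generate $\Gamma$, so $c=0$.

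**Characteristic other than 2.** The elements $h_\beta(-1)$ generate a finite 2-group $T_2$, so we may assume that $c$ vanishes on $T_2$. For $h\in T_2$ we then have $hc_\alpha=c_\alpha$ if $\alpha(h)=1$, and $hc_\alpha=-x_\alpha^{-1}c_\alpha$ if $\alpha(h)=-1$. Therefore:

$(**)$ *if $\mu$ is the lowest weight in its $\alpha$-string at which $c_\alpha$ has a nonzero component, then $\mu-\alpha\in2P$.*

Let $\alpha$ be long, and define degrees as in Lemma 1. By $(**)$, $c_\alpha$ has no components of odd degree. For $\beta$ of degree 1, the coefficient of (1) at $\beta-\alpha$ gives $c_\alpha^{-\alpha}=0$.

For a root $\mu\perp\alpha$, use (1) with $\beta=-\mu$. Its component in $M_0$ gives $c_\alpha^\mu=0$, since $h_\mu$ and $h_\alpha$ are independent. Its coefficient at $-\mu$ then gives $\mu(c_\alpha^0)=0$.

If $c_\alpha^0\ne0$, then $\alpha\in2P$, so $\Phi=C_n$ with $n\geq2$, and $c_\alpha^0\in kh_\alpha$. We remove this term by the coboundary of a multiple of the $T_2$-invariant vector $e_{-\alpha}$. This does not change $c_\beta$ for other long roots $\beta$. Thus $c_\alpha\in M_\alpha$ for all long $\alpha$.

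Let $\gamma$ be short. By (1), $y_\beta c_\gamma=0$ for every long $\beta$ with $(\beta,\gamma)\ge0$. These $\beta$ span the space, and their sum is a positive multiple of $\gamma$. By $(*)$, every root occurring in $c_\gamma$ is acute to $\gamma$.

If $c_\gamma\notin M_\gamma$, then $(**)$ gives $\mu-\gamma\in2P$, where $\mu$ is zero or a root acute to $\gamma$ and different from it. In the latter case $\langle\mu,\gamma^\vee\rangle=2$. In both cases $\mu-\gamma$ is a short root. But short roots do not lie in $2P$. This proves (a).

**Characteristic 2: preparations.** Let $\Phi\ne G_2$. Let $N$ be the submodule spanned by the short root vectors and by the elements of $M_0$ on which all long roots vanish. Let $L$ be $M/N$ or $N$. Its set $\Psi$ of nonzero weights consists of the long or of the short roots, respectively. The roots of $\Psi$ are functionals on $L_0$ with zero common kernel. For $\mu\in\Psi$ and $\mu\neq-\alpha$ we have, in $L$,
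$$y_\alpha e_\mu=e_{s_\alpha\mu}\ \text{ if }(\alpha,\mu)<0,\qquad y_\alpha e_\mu=0\ \text{ otherwise}.$$
Moreover, $y_\alpha L_0=0$ for $\alpha\notin\Psi$. So $y_\alpha L$ involves only the weight 0 and weights acute to $\alpha$.

Call a pair $\alpha,\beta$ *good* if $(\alpha,\beta)\ge0$ and (1) holds. A non-obtuse pair containing a long root is good. If $\delta=0$, then $c$ factors through the quotient $\bar\Gamma$ of $\Gamma$ by the relations $x_\alpha^2=1$, and all non-obtuse pairs are good.

We consider vectors $c_\alpha\in L$ satisfying (1) and (2), and assume that $L=M/N$ or $\delta=0$. Then
$$c_\alpha^\mu=0\ \text{ if }(\alpha,\mu)<0,\qquad \alpha(c_\alpha^0)=\delta\ \text{ if }\alpha\in\Psi. \tag{3}$$
To get $c_\alpha^{-\alpha}=0$, take a root $\beta\ne\alpha$ acute to $\alpha$, and look at (1) at the weight $s_\beta(-\alpha)$, which is not acute to $\alpha$. The rest of (3) follows from (2).

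The coefficient of (1) at $-\mu$, with $\beta=-\mu$, gives
$$c_\alpha^\mu=\mu(c_\alpha^0)\quad\text{for }\mu\in\Psi,\ \mu\perp\alpha. \tag{4}$$

For $\mu\in\Psi$, let $O(\mu)$ be the set of roots other than $-\mu$ that are obtuse to $\mu$. For $\alpha\in O(\mu)$ put $v_\mu(\alpha)=c_\alpha^{s_\alpha\mu}$. These are exactly the coefficients of the $c_\alpha$ at weights acute to $\alpha$ and different from $\alpha$. Adding the coboundary of $te_\mu$ adds the constant $t$ to the function $v_\mu$, and leaves the other functions $v_\nu$ unchanged.

The coefficient of (1) at $s_\alpha s_\beta\mu$ gives
$$v_\mu(\alpha)=v_\mu(\beta)\quad\text{for a good orthogonal pair }\alpha,\beta\in O(\mu). \tag{5}$$
Let $\alpha,\gamma\in\Psi$ form an angle of $60^\circ$. The coefficient at $\gamma$ of (1) for this pair, together with (3), gives
$$v_{-\alpha}(\gamma)=\gamma(c_\alpha^0),\qquad\text{and hence}\qquad v_{-\alpha}(\gamma)+v_{-\alpha}(\alpha-\gamma)=\delta. \tag{6}$$

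**Proof of (c).** Take $L=M/N$. A non-exceptional system contains a subsystem $A_4$ of long roots, or contains $B_4$, or is $C_n$ with $n\ge3$. In the first two cases consider the chains
$$\alpha=\epsilon_1-\epsilon_5:\qquad \epsilon_1-\epsilon_2,\ \ \epsilon_3-\epsilon_5,\ \ \epsilon_1-\epsilon_4,\ \ \epsilon_2-\epsilon_5;$$
$$\alpha=\epsilon_1+\epsilon_2:\qquad \epsilon_1+\epsilon_3,\ \ \epsilon_2,\ \ \epsilon_1+\epsilon_4,\ \ \epsilon_2-\epsilon_3.$$
Each chain lies in $O(-\alpha)$, neighbours form good orthogonal pairs, and the two ends add up to $\alpha$. By (5) and (6), $\delta=0$.

In $C_n$, take $\alpha=2\epsilon_1$ and $\mu=2\epsilon_2$. Since $\alpha-\mu\in2Q$, formulae (3) and (4) give $\delta=c_\alpha^\mu$. The coefficient at $-2\epsilon_3$ of (1), with $\beta=-\epsilon_2-\epsilon_3$, shows that $c_\alpha^\mu=0$.

**Proof of (b) for $\Phi\ne G_2$.** We show that subtracting a coboundary gives $c_\alpha\in L_\alpha$ for all $\alpha$, where $L_\alpha=0$ for $\alpha\notin\Psi$.

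*Case 1: $\Psi$ is irreducible.* Fix $\alpha\in\Psi$. For distinct $\gamma,\gamma'\in\Psi\cap O(-\alpha)$, either $\gamma'\perp\gamma$, or $\gamma'=\alpha-\gamma$, or $\gamma'\perp\alpha-\gamma$. By (5) and (6), $v_{-\alpha}$ is constant on $\Psi\cap O(-\alpha)$.

Now let $\gamma\in O(-\alpha)\setminus\Psi$. In suitable coordinates, $\Psi=\{\pm\epsilon_i\pm\epsilon_j\}$, $\alpha=\epsilon_1+\epsilon_2$, and $\gamma$ is proportional to $\epsilon_1$. Then (5) links $\gamma$ with $\epsilon_2+\epsilon_3$. So all the functions $v_\mu$ are constant, and we may assume that they vanish.

For any root $\alpha$, the roots $\gamma\in\Psi\setminus\{\alpha\}$ acute to $\alpha$ generate $\mathbb Z\Psi$. They vanish on $c_\alpha^0$. For $\alpha\in\Psi$ this is (6). For $\alpha\notin\Psi$ it is the coefficient at $\gamma$ of $y_\gamma c_\alpha=y_\alpha c_\gamma$. Thus $c_\alpha^0=0$, and (3) and (4) give $c_\alpha\in L_\alpha$.

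*Case 2: $\Psi=nA_1$ with $n\ge2$.* We name the roots of $\Psi$ by their directions $\pm\epsilon_i$; the other roots are $\pm\epsilon_i\pm\epsilon_j$. All roots of $\Psi$ define the same functional on $L_0$. For $L=M/N$ they are congruent modulo $2Q$, and for $L=N$ they differ by long roots or by elements of $2Q$. So (3) and (4) give $c_\alpha\in L_\alpha$ for $\alpha\in\Psi$.

Let $\gamma=\epsilon_1+\epsilon_2$, and let $\alpha\in\Psi$ have direction $\epsilon_1$. Then $y_\alpha c_\gamma=y_\gamma c_\alpha=0$, so $c_\gamma^0=0$. By (3) and (4), only weights acute to $\gamma$ occur in $c_\gamma$.

Put $\mu=-\epsilon_1$. By (5), $v_\mu(\epsilon_1+\epsilon_j)=v_\mu(\epsilon_1-\epsilon_j)$. If $n\geq 3$, put $\beta=\epsilon_3-\epsilon_2$ and $\gamma'=\epsilon_1+\epsilon_3$. The relation $x_\beta x_\gamma=x_{\gamma'}x_\gamma x_\beta$ in $\bar\Gamma$ gives
$$c_{\gamma'}=(y_\beta+y_{\gamma'})c_\gamma+(1+x_{\gamma'}x_\gamma)c_\beta. \tag{7}$$
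Its coefficient at $\epsilon_3$ reads $v_\mu(\gamma')=v_\mu(\gamma)$. So the functions $v_\mu$ are constant and can again be made zero.

Apply this first to $L=M/N$. We get $c_\alpha=n_\alpha+t_\alpha e_\alpha$, with $n_\alpha\in N$ and $t_\alpha=0$ for short $\alpha$. The terms $t_\alpha e_\alpha$ contribute nothing to (1) and (2). When the three roots in (7) are long, they contribute nothing to its short weights. So the argument applies to the vectors $n_\alpha$ in $L=N$, and we obtain $c_\alpha\in M_\alpha$ for all $\alpha$.

**Proof of (b) for $G_2$.** Under the long root subgroups, $M$ is the direct sum of the adjoint module of $A_2$ and the span $V$ of the short root vectors. By Case 1 for $A_2$, we may assume that $c_\alpha\in M_\alpha+V$ for long $\alpha$.

Then (2) kills the coefficients of $c_\alpha$ at short weights obtuse to $\alpha$. The computation that gave (4) kills those at short weights orthogonal to $\alpha$. Each short root $\mu$ is obtuse to exactly two long roots $\gamma,\gamma'$, and (7) gives $v_\mu(\gamma)=v_\mu(\gamma')$. So we may assume that $c_\alpha\in M_\alpha$ for long $\alpha$.

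For short $\gamma$, relations (1) and (2) now show that $c_\gamma$ is fixed by all $x_\beta$ with $\beta\in\Sigma_\gamma$. By Lemma 1, $c_\gamma\in M_\gamma$. ∎

## 4. Rigidity over local rings

In this section $S$ is a local ring with maximal ideal $\mathfrak m$ and residue field $k$. We consider a homomorphism $\rho\colon E(R)\to G(S)$ whose reduction is induced by a ring homomorphism $R\to k$, $r\mapsto\bar r$, with kernel $\mathfrak p$. We call $\rho$ *exceptional* if $\Phi$ is exceptional and $R/\mathfrak p=\mathbb F_2$.

**Lemma 4.** *Let $S$ be Artinian. After conjugating $\rho$ by an element of $G(S,\mathfrak m)$, there is $\delta\in\mathfrak m$ such that:*

(a) *$\rho(\gamma)\equiv\gamma\pmod\delta$ for all $\gamma\in\Gamma$;*

(b) *if $\operatorname{char}k=2$, then $\rho(x_\alpha(r))=x_\alpha(F(r))$ for all $\alpha$ and all $r\in\mathfrak p$, where $F(2)=2+\delta$ and $\delta F(\mathfrak p)=0$;*

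(c) *$\delta=0$ unless $\rho$ is exceptional.*

**Proof.** We use induction on the length of $S$; the case $S=k$ is trivial. Let $\mathfrak j\subseteq\mathfrak m$ be a minimal ideal, and suppose that the assertions hold modulo $\mathfrak j$. The group $G(S,\mathfrak j)\cong M_k$ is central in $G(S,\mathfrak m)$. If $\operatorname{char}k\ne2$, apply Proposition 1(a) to the cocycle $\rho(\gamma)\gamma^{-1}$.

Let $\operatorname{char}k=2$. Lift the map $F$ from $S/\mathfrak j$ arbitrarily to $F_0\colon\mathfrak p\to\mathfrak m$, and put $\delta_0=F_0(2)-2$. For $r\in\mathfrak p$, the elements $\rho(x_\alpha(r))$ and $x_\alpha(F_0(r))$ differ by a factor from $G(S,\mathfrak j)$. This factor disappears in squares and in commutators.

Take adjacent simple roots $\alpha,\beta$. Every factor on the right of the commutator formula for $[x_\alpha(r),x_\beta(2)]$ is the square of a root element with parameter in $\mathfrak p$. Apply $\rho$ and compare the coordinates at $\alpha+\beta$. We get $F_0(r)F_0(2)=2F_0(r)$, that is, $\delta_0F_0(\mathfrak p)=0$.

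Thus the ideals $\delta_0S+\mathfrak j$ and $F_0(\mathfrak p)S+\mathfrak j$ annihilate each other. Hence $\rho(\gamma)$ acts on $\rho(E(R,\mathfrak p))$ in the same way as $\gamma$. Lemma 3 now gives a map $F\equiv F_0\pmod{\mathfrak j}$, and (b) holds with $\delta=F(2)-2$.

Over $S/\delta S$, the map $\rho(\gamma)\gamma^{-1}$ is a cocycle with values in the image of $G(S,\mathfrak j)$, and it vanishes on all $x_\alpha^2$. By Proposition 1(b), conjugation by an element of $G(S,\mathfrak j)$ gives (a). It does not change $F$.

Suppose that $\rho$ is not exceptional. By induction, $\delta\in\mathfrak j$. If $\Phi$ is not exceptional, then $\delta=0$ by Proposition 1(c).

It remains to consider the case $R/\mathfrak p\ne\mathbb F_2$. By Lemma 3 over $S/\mathfrak j$, we can write
$$\rho(x_\alpha(r))=(1+c_\alpha(r))\,x_\alpha(f(r))\qquad(r\in R),$$
with $c_\alpha(r)\in M\otimes\mathfrak j$ and $f(1)=1$. The formula for $[x_\alpha(r),x_\beta(2)]$ gives $F(2r)=f(r)F(2)=2f(r)+\bar r\delta$. Squaring $\rho(x_\alpha(r))$ therefore gives
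$$(x_\alpha(\bar r)-1)\,c_\alpha(r)=\bar r\delta e_\alpha .$$
Let $\alpha$ be long and $\bar r\ne0$. Then $c_\alpha(r)^{-\alpha}=0$ and $\alpha(c_\alpha(r)^0)=\delta$. Since $x_\alpha(r)$ commutes with $x_\alpha$, we also have $y_\alpha c_\alpha(r)=(x_\alpha(\bar r)-1)c_\alpha(1)$. The coefficient at $\alpha$ gives $\delta=\bar r\delta$. Choosing $\bar r\ne0,1$, we get $\delta=0$. ∎

The *transporter* of $\rho$ is the affine $S$-scheme $Y=\operatorname{Spec}A$ with
$$Y(T)=\{a\in\mathrm{Aut}_\Phi(T):\ a(\rho(x_\alpha))=x_\alpha\ \text{ for all }\alpha\}.$$
By Lemma 2(c), each $Y(T)$ has at most one point. Consequently, $A\otimes_ST=T$ whenever $Y(T)\ne\varnothing$. Let $\mathfrak i$ be the sum of the levels of all $\rho(x_\alpha(r))$ with $r\in\mathfrak p$.

**Proposition 2.** *Let $S$ be any local ring. Suppose that $\operatorname{char}k\ne2$ or $2\in\mathfrak i$. Then $A=S/J$, where $J\subseteq\mathfrak i$ and $\mathfrak iJ=0$. Moreover, $J=0$ unless $\rho$ is exceptional.*

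**Proof.** Let $S$ be Artinian, and take $\delta$ from Lemma 4. Then $\delta\in\mathfrak i$, $\delta\mathfrak i=0$, and $A/\delta A=S/\delta S$. Since $\delta$ is nilpotent, $S\to A$ is surjective, with kernel contained in $\delta S$.

Let $S$ be Noetherian. The kernels obtained over the rings $S/\mathfrak m^j$ are compatible. They define an ideal $\hat J$ of the completion $\hat S$ such that
$$\hat J\subseteq\mathfrak i\hat S,\qquad\mathfrak i\hat J=0,\qquad Y(\hat S/\hat J)\ne\varnothing .$$
Since $\hat J^2=0$, the map $\hat S\to A\otimes\hat S$ is surjective, with kernel contained in $\hat J$. The assertion follows by faithful flatness.

In general, let $R_0\subseteq R$ be a finitely generated subring. By (K3), $\rho(E(R_0))\subseteq G(S_0)$, where $S_0$ is a localisation of a finitely generated subring of $S$ and is dominated by $S$. For sufficiently large $R_0$ and $S_0$, the restricted homomorphism satisfies the hypothesis, and it is exceptional only if $\rho$ is. Its transporter becomes $Y$ over $S$. So $A=S/J$ with $J\subseteq\mathfrak i$, and $J$ annihilates the level of $\rho(x_\alpha(r))$ for all $r\in\mathfrak p\cap R_0$. As $R_0$ is arbitrarily large, $\mathfrak iJ=0$. ∎

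## 5. Prime ideals

Let $H\subseteq G(R)$ be large, and put $H(\mathfrak a)=H\cap G(R,\mathfrak a)$. Call a normal subgroup $N$ of $H$ *prime* if $H/N$ is not locally solvable and every nontrivial normal subgroup of $H/N$ has trivial centraliser.

**Proposition 3.** *The prime subgroups of $H$ are exactly the subgroups $H(\mathfrak q)$, where $\mathfrak q$ is a prime ideal.*

**Proof.** The group $H/H(\mathfrak q)$ is a large group over the domain $R/\mathfrak q$. It contains the image of $\Gamma$, which is finitely generated and not solvable. If the domain is finite, the group is almost simple. If the domain is infinite, all its nontrivial normal subgroups are Zariski dense. So $H(\mathfrak q)$ is prime.

Conversely, let $N$ be prime. Let $\mathfrak q$ be the largest ideal with $E(R,\mathfrak q)\subseteq N$. By (K1), the image of $E(R)$ in $H/N$ is nontrivial, and the image of $H(\mathfrak q)$ centralises it. So $H(\mathfrak q)\subseteq N$, and we may assume that $\mathfrak q=0$. If $st=0$, then $H(sR)$ and $H(tR)$ commute, so one of them lies in $N$. Thus $R$ is a domain. Let $K$ be its fraction field.

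Suppose that $N\ne1$. If $R$ is finite, then $H/N$ is solvable, a contradiction. So $R$ is infinite, and we use the classical argument with the open Bruhat cell. Being dense, $N$ contains an element $g=uw_0b$ of this cell, with $u\in U(K)$ and $b\in B(K)$. Then $gUg^{-1}=uU^-u^{-1}$. Clearing denominators, we find $s\ne0$ such that $ux_\alpha(sR)u^{-1}$ lies in $U(R)$ for $\alpha>0$ and in $gU(R)g^{-1}$ for $\alpha<0$.

By (K2), $U(R)N$ contains $E(R,tR)$ for some $t\ne0$. The image of $E(R,tR)$ in $H/N$ is normal and nilpotent, so it is trivial. This contradicts $\mathfrak q=0$. ∎

From now on, $\varphi\colon H\to H'$ is an isomorphism of large groups. We write $G'$ and $\Gamma'$ for the objects attached to $\Phi'$. By Proposition 3, $\varphi$ induces an inclusion-preserving bijection between the prime ideals of $R$ and of $R'$.

Let $\mathfrak m\subset R$ and $\mathfrak n\subset R'$ be corresponding maximal ideals. By (K4), the induced isomorphism $\bar\varphi$ over the residue fields is $a\circ f_*$ or $a\circ\sigma\circ f_*$. In the second case we call $\mathfrak n$ *special*. By (K6), the two cases exclude each other, and $\mathfrak n$ is special for $\varphi$ if and only if $\mathfrak m$ is special for $\varphi^{-1}$.

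**Lemma 5.**

(a) *An element $g\in H$ is trivial in $G(R_{\mathfrak m})$ if and only if $\varphi(g)$ is trivial in $G'(R'_{\mathfrak n})$.*

(b) *The levels of the elements $\varphi(x_\alpha(r))$, $r\in\mathfrak m$, generate $\mathfrak nR'_{\mathfrak n}$.*

**Proof.** The image of $\bar\varphi(E(R/\mathfrak m))$ in the adjoint representation has no nonzero fixed vectors, by Lemma 1.

(a) If $g$ is trivial in $G(R_{\mathfrak m})$, then it commutes with $H(sR)$ for some $s\notin\mathfrak m$. The reduction of $H(sR)$ contains $E(R/\mathfrak m)$. Apply Lemma 2(b) to $\varphi(g)$. The converse is symmetric.

(b) Work modulo the ideal of $R'_{\mathfrak n}$ generated by these levels. By (K1), $\varphi(H(\mathfrak m))=H'(\mathfrak n)$ commutes there with $\varphi(E(R))$. So it is trivial by Lemma 2(b). But it contains all $x_\beta(\mathfrak n)$. ∎

## 6. Special ideals

**Proposition 4.** *If $\mathfrak n$ is special, then $S=R'_{\mathfrak n}$ is a reduced ring of characteristic $p$. Moreover, there is $a\in\mathrm{Aut}_{\Phi'}(S)$ with $a(\varphi(x_\alpha))=\sigma(x_\alpha)$ for all $\alpha$.*

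**Proof.** *Step 1: $p$ is nilpotent in $S$.* Otherwise $\mathfrak n$ contains a prime $\mathfrak q'$ such that the fraction field $K$ of $R'/\mathfrak q'$ has characteristic zero. Let $\mathfrak q$ be the corresponding prime of $R$. Then $R/\mathfrak q$ is infinite, and $\varphi$ embeds $E(R/\mathfrak q)$ in $G'(K)$. A linear group in characteristic zero has no infinite abelian subgroup of prime exponent. So $R/\mathfrak q$ has characteristic zero, and $\Gamma$ embeds in $G'(K)$.

By (K5), this embedding agrees on a normal subgroup of finite index with a nontrivial rational homomorphism $G_{sc}\to G'$. Since $\dim G=\dim G'$, that homomorphism is an isogeny. The subgroup has dense image and $G'$ is centreless, so the two maps agree on all of $\Gamma$. Thus, for long $\alpha$, the element $\varphi(x_\alpha)$ is a long root element of $G'(\bar K)$.

Let $\mathcal O$ be a valuation ring of $\bar K$ dominating $S/\mathfrak q'S$. The flag variety is proper, so $G'(\bar K)=G'(\mathcal O)B'(\bar K)$. The group $B'$ normalises the root subgroup of the highest root $\theta$. Hence $\varphi(x_\alpha)$ is conjugate in $G'(\mathcal O)$ to some $x_\theta(t)$ with $t\in\mathcal O$. But its reduction is a short root element. This contradicts (K6).

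*Step 2: $S$ is reduced.* Otherwise Step 1 gives an element $z\in R'$, nonzero in $S$, with $z^2=pz=0$. Let $\alpha\in\Phi'$ be short, and let $\mathfrak b\subseteq\mathfrak m$ be the level of $\varphi^{-1}(x_\alpha(z))$. By Lemma 5(a), $\mathfrak b_{\mathfrak m}\ne0$.

Choose a suitable linear functional on $\mathfrak b/\mathfrak{mb}$, and use the fact that $\varphi^{-1}$ is special at $\mathfrak m$. We obtain a homomorphism $\pi\colon\varphi(H(\mathfrak b))\to M_{R/\mathfrak m}$ such that
$$\pi(x_\alpha(z))\ne0,\qquad \pi(x_\beta gx_\beta^{-1})=x_{\beta^\vee}(\pm1)\,\pi(g)\quad(\beta\in\Phi').$$

Let $\gamma\in\Phi'$ be short. Since $pz=0$, the element $x_\gamma(z)$ commutes with all $x_\beta$ such that $(\beta,\gamma)\ge0$. The root $\gamma^\vee$ is long, so $\pi(x_\gamma(z))\in M_{\gamma^\vee}$ by Lemma 1.

Now take a long root $\beta$ obtuse to $\alpha$. Since $z^2=0$, we have $[x_\beta,x_\alpha(z)]=x_{\alpha+\beta}(\pm z)$, and $\alpha+\beta$ is short. So $x_{\beta^\vee}(\pm1)-1$ maps $e_{\alpha^\vee}$ into a long root space. But the result has coefficient $\pm1$ at the short root $\alpha^\vee+\beta^\vee$. This is a contradiction.

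*Step 3.* By Steps 1 and 2, $p=0$ in $S$. By symmetry, $p=0$ in $R_{\mathfrak m}$. By Lemma 5(a), the map $\Gamma\to G'(S)$ induced by $\varphi$ kills all $x_\alpha^p$. In these types $G_{sc}(\mathbb F_p)$ is centreless, so by (K6) the map factors through $E(\Phi,\mathbb F_p)$. The isogeny $\sigma$ identifies this group with $E(\Phi',\mathbb F_p)$.

We obtain a homomorphism $\Gamma'\to G'(S)$. After composition with an element of $\mathrm{Aut}_{\Phi'}(S)$, it satisfies the hypotheses of Proposition 2, with $\mathfrak i=0$. So its transporter has a point over $S$. ∎

## 7. Twists

**Lemma 6.** *If $\Phi$ is exceptional, then the reduction map $G(\mathbb Z/4)\to G(\mathbb F_2)$ has a homomorphic section $s$.*

**Proof.** It suffices to embed in $G(\mathbb Z_2)$ or $G(\mathbb Z/4)$ a group of order $|G(\mathbb F_2)|$ that has no nontrivial normal 2-subgroups. Such a group maps isomorphically onto $G(\mathbb F_2)$. Recall that a semisimple group scheme over either ring is split if its reduction is split.

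- $A_2$: Klein's three-dimensional representation of $SL_3(\mathbb F_2)$ is defined over $\mathbb Q(\sqrt{-7})\subset\mathbb Q_2$, and it preserves a lattice.
- $B_2$ and $B_3$: the root lattices $A_5$ and $E_7$ have odd half-discriminants. So their special orthogonal groups over $\mathbb Z_2$ are the split groups $SO_5$ and $SO_7$. They contain $\{(\det w)w:w\in W(A_5)\}\cong S_6$ and $W(E_7)^+\cong Sp_6(2)$, respectively.
- $D_4$: the lattice $E_8\otimes\mathbb Z_2$ is hyperbolic. The adjoint group contains $W(E_8)^+/\{\pm1\}\cong\Omega_8^+(2)$.
- $G_2$: Coxeter's integral octonions split over $\mathbb Z_2$, and their automorphism group is isomorphic to $G_2(2)$ [Gro96].
- $A_3=D_3$: let $\Lambda=\{x\in\mathbb Z^8:\sum x_i=0\}$, $q(x)=\frac12\sum x_i^2$, and $w=(1,\dots,1,-7)$. Then $q(w)=28$ and $(w,\Lambda)\subseteq8\mathbb Z$. So $\Lambda/(4\Lambda+\mathbb Zw)$ is a nondegenerate quadratic module of rank 6 over $\mathbb Z/4$. The alternating group of degree 8 acts on it, and acts faithfully modulo 2. The form is hyperbolic, since 7 does not divide $|O_6^-(2)|$. The acting group is simple, of order $20160=|PGL_4(\mathbb F_2)|$. ∎

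Fix such a section $s$. Let $\delta\in D(R)$. Since $2\in I(R)$, we have $2\delta=\delta^2=0$, and $\delta r^2=\delta r$ for all $r$. The ring axioms for $R_\delta$ follow at once. Moreover, $R_\delta/\delta R_\delta=R/\delta R$, $I(R_\delta)=I(R)$, and $(R_\delta)_\delta=R$.

The ring $\bar R=R/I(R)$ is Boolean. Let $W$ be the ring of locally constant functions $\operatorname{Spec}\bar R\to\mathbb Z/4$. Applied pointwise, $s$ gives a section $G(\bar R)\to G(W)$.

Write $w\in W$ as $w_0+2w_1$, where $w_0$ and $w_1$ take the values 0 and 1, and regard $w_0,w_1$ as elements of $\bar R$. Then
$$(w+w')_1=w_1+w_1'+w_0w_0',\qquad (ww')_1=w_0w_1'+w_1w_0'.$$
It follows that
$$R_\delta\times_{\bar R}W\to R,\qquad(r,w)\mapsto r+\delta w_1,$$
is a ring homomorphism. Define the twist $\tau_\delta$ as the composition
$$G(R_\delta)\xrightarrow{\ g\mapsto(g,\,s(\bar g))\ }G(R_\delta\times_{\bar R}W)\longrightarrow G(R).$$
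In matrix coordinates it is $g\mapsto g+\delta\,s(\bar g)_1$. The same construction for $(R_\delta)_\delta=R$ gives its inverse. Clearly,
$$\tau_\delta\equiv\mathrm{id}\pmod\delta,\qquad\tau_\delta(x_\alpha(r))=x_\alpha(r)\ \text{ for }r\in I(R). \tag{8}$$

If $\Phi\ne B_2$, then $\tau_\delta$ maps $E(R_\delta)$ onto $E(R)$. Indeed, $s$ takes values in $E(\mathbb Z/4)$. For $G_2$ this is because $G(\mathbb Z/4)=E(\mathbb Z/4)$. In the other cases $G(\mathbb F_2)$ is perfect and $G(\mathbb Z/4)/E(\mathbb Z/4)$ is abelian. By (K6), $x_\alpha^{-1}s(x_\alpha)$ is then a product of elementary conjugates of elements $x_\beta(2)$. So the pair $(x_\alpha(r),s(x_\alpha(\bar r)))$ is elementary over $R_\delta\times_{\bar R}W$. The same holds for the inverse map.

**Example.** If $\varepsilon^2=0$, then $(\mathbb F_2[\varepsilon])_\varepsilon\cong\mathbb Z/4$. So $G(\Phi,\mathbb Z/4)\cong G(\Phi,\mathbb F_2[\varepsilon])$ for the six exceptional types. By the isomorphism theorem, this happens for no other type of rank at least 2.

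## 8. Proof of the main theorems

**The transporter.** Let $Y_1$ be the $R'$-scheme of those $a\in\mathrm{Aut}_{\Phi'}$ for which $a(\varphi(x_\alpha))=x_\alpha$ for all $\alpha$. Let $Y_2$ be the $R'/pR'$-scheme of those $a$ for which $a(\varphi(x_\alpha))=\sigma(x_\alpha)$ for all $\alpha$. We take $Y_i$ empty when the root systems do not fit its definition.

By (K6), $Y_1$ and $Y_2$ cannot both have a point over the same nonzero algebra. By Lemma 2(c), the affine scheme $Y_1\sqcup Y_2=\operatorname{Spec}A$ therefore has at most one point over any $R'$-algebra.

If $\mathfrak n$ is special, then $A_{\mathfrak n}=R'_{\mathfrak n}$ by Proposition 4. If $\mathfrak n$ is not special, compose $\varphi$ with an element of $\mathrm{Aut}_{\Phi'}(R'_{\mathfrak n})$ so that Proposition 2 applies. By Lemma 5(b), $\mathfrak i=\mathfrak nR'_{\mathfrak n}$. So $A_{\mathfrak n}=R'_{\mathfrak n}/J_{\mathfrak n}$, where
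$$J_{\mathfrak n}\subseteq\mathfrak nR'_{\mathfrak n},\qquad\mathfrak nJ_{\mathfrak n}=0 .$$
Moreover, $J_{\mathfrak n}=0$ unless $\Phi$ is exceptional and $R'/\mathfrak n=\mathbb F_2$. In that case $I(R')_{\mathfrak n}=\mathfrak nR'_{\mathfrak n}$.

Thus $A=R'/J$ with $J\subseteq D(R')$, and $J=0$ if $\Phi$ is not exceptional. Since $J^2=0$, the decomposition $Y_1\sqcup Y_2$ lifts to a decomposition $R'=R_1\times R_2$. The maximal ideals of $R_2$ are exactly the special ones. So $R_2$ is reduced of characteristic $p$, and $J\subseteq D(R_1)$.

Lift the tautological point over $R'/J$ to $a_1\in\mathrm{Aut}_{\Phi'}(R')$. On $\Gamma$, the map $a_1\varphi$ equals $\sigma$ over $R_2$, and is the identity over $R_1/J$.

**Removing the twist.** Over $R_1$, the map $a_1\varphi$ defines a cocycle of $\Gamma$ with values in $G(R_1,J)=M_{\mathbb F_2}\otimes J$. Since $\Gamma$ is finitely generated, the results of Section 3 apply coordinatewise. By (2), there is $\delta\in J$ with
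$$a_1\varphi(x_\alpha^2)=x_\alpha(2+\delta)\quad\text{for all }\alpha .$$
In the ring $(R_1)_\delta$, the element $2+\delta$ is $1+1$. By (8), the cocycle defined by $\tau_\delta^{-1}a_1\varphi$ vanishes on all $x_\alpha^2$. By Proposition 1(b), it is a coboundary.

Put $R''=(R_1)_\delta\times R_2$. We have found an inner automorphism $a_2$, given by an element of $G'(R'',J)$, such that
$$\psi=a_2\,\tau_\delta^{-1}a_1\varphi\colon H\to G'(R'')$$
coincides on $\Gamma$ with $\mathrm{id}\times\sigma$.

**Recovering the ring.** The homomorphism $\psi'=(\mathrm{id}\times\sigma^\vee)\psi\colon H\to G(R'')$ is injective and fixes $\Gamma$. By (K4) and Lemma 2(c), it maps $X_\alpha$ into $X_\alpha$ modulo each maximal ideal. By Lemma 3, $\psi'=F_*$ on $E(R)$ for a ring homomorphism $F=(f_1,F_2)$. For $h\in H$, the element $F_*(h)^{-1}\psi'(h)$ centralises $\Gamma$, because $E(R)$ is normal in $H$. So $\psi'=F_*$ on $H$.

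Over the perfect closure of $R_2$, put $f_2=F_2^{1/p}$ and $f=(f_1,f_2)$. Then
$$\psi=(\mathrm{id}\times\sigma)f_* .$$
Evaluating on long root elements shows that $f_2(R)\subseteq R_2$. Clearly, $f$ is injective.

The automorphism $a_1$ preserves $E(\Phi',R')$. The maps $\tau_\delta^{-1}$ and $a_2$ are trivial modulo $J$, and they fix $x_\beta(z)$ for all $z\in I(R_1)\times R_2$. So $\psi(H)$ contains these elements, and modulo $J$ it contains all root elements. Hence $f(R)\supseteq I(R_1)\times R_2$ and $f(R)+J=R''$. As $J\subseteq I(R_1)$, the map $f$ is surjective. Taking $\beta$ long shows, in addition, that every element of $R_2$ is a $p$-th power.

Moving the inner automorphism $a_2$ across $\tau_\delta$, we obtain $\varphi=a\circ(\tau_\delta\times\sigma)\circ f_*$.

**Uniqueness.** The factor $R_2$ is determined by the special ideals. Suppose that $(a,\delta,f)$ and $(a',\delta',f')$ give the same map $\varphi$. By Lemma 2(c), $b=a^{-1}a'$ is trivial modulo $D(R')$. So $b$ is conjugation by an element of $G'(R',D(R'))$, and it fixes $x_\alpha(I(R'))$ pointwise. Evaluating $\varphi$ at $x_\alpha^2$ over $R_1$, we get $x_\alpha(2+\delta)=x_\alpha(2+\delta')$. Thus $\delta=\delta'$. Lemma 2(b) now gives $b=1$, and then $f=f'$.

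The converse assertions follow from Section 7 and (K1). This proves the isomorphism theorem. ∎

**The automorphism theorem.** The first assertion is immediate from the isomorphism theorem. For the second, let $R=\mathbb Z[\varepsilon]/(4,2\varepsilon,\varepsilon^2)$. Then $D(R)=(2,\varepsilon)$, and there is a ring isomorphism $f\colon R\to R_\varepsilon$ with $f(\varepsilon)=\varepsilon$ and $f(2)=2+\varepsilon$. The automorphism $\tau_\varepsilon f_*$ sends $x_\alpha(2)$ to $x_\alpha(2+\varepsilon)$. It is not standard, because all standard automorphisms preserve $G(R,2R)$. For $\Phi\ne B_2$ it preserves $E(R)$. ∎

**Rings without additive torsion.** If $R$ and $R'$ have no additive torsion, then $R_2=0$ and $\delta=0$. So the isomorphisms of the Chevalley groups, and of their elementary subgroups, are exactly the maps $a\circ f_*$. Each such map comes from an isomorphism of the Chevalley Lie rings $L(\Phi,R)\to L(\Phi,R')$.

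Conversely, by [Kly10], any isomorphism of these Lie rings has the form $a\circ f_*$ after tensoring with $\mathbb Q$. The map $f$ takes
$$R=\{r\in R\otimes\mathbb Q:\ rL(\Phi,R)\subseteq L(\Phi,R)\}$$
onto $R'$. Then $a$ and $a^{-1}$ have entries in $R'$. So $a\in\mathrm{Aut}_\Phi(R')$, since $\mathrm{Aut}_\Phi$ is a closed subscheme of $GL(L(\Phi,\mathbb Z))$. Hence both main theorems of [Kly10] hold with $m=1$.
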